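\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nta}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ord}{\mathrm{o}}
\newcommand{\pg}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Subgraph-maximality of power graphs of finite cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cyclic group of order $n$ has more copies of a graph $H$ in its power graph than any other group of order $n$, whenever $H$ has at most $n$ vertices and matching number between $1$ and $2^{-16}\phi(n)^2/n$. For homomorphism counts the same holds for every $H$ with an edge, so the cyclic group also has the largest spectral radius. For all but finitely many simple groups, the power graph is a spanning subgraph of that of the cyclic group.
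\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the edge-maximality of the power graph of a cyclic group is the first case of a general extremal property: a single edge may be replaced by any graph of up to almost linear size. Undirected power graphs were introduced by Chakrabarty, Ghosh, and Sen \cite{CGS}, and \cite{survey} describes the subsequent literature. All groups and graphs below are finite.

\begin{defn}
Let $G$ be a group, and let $H$ be a simple graph.
\begin{enumerate}
\item Two elements of $G$, possibly equal, are \emph{comparable} if one is a power of the other. The \emph{power graph} $\pg(G)$ has vertex set $G$ and joins distinct comparable elements.
\item $\sub(H,G)$ is the number of subgraphs of $\pg(G)$ isomorphic to $H$.
\item $\Hom(H,G)$ is the set of maps $V(H)\to G$ which send adjacent vertices to comparable elements, and $\hom(H,G)$ is its size. These maps are the homomorphisms from $H$ to $\pg(G)$ with a loop added at each vertex.
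\item $\nu(H)$ is the largest number of pairwise disjoint edges of $H$.
\end{enumerate}
\end{defn}

Our starting point is the following result, conjectured in \cite{MAN}.

\begin{thm}[Curtin and Pourgholi \cite{CP1}]\label{thm:CP}
If $G$ has order $n$, then $\pg(G)$ has at most as many edges as $\pg(\Z_n)$.
\end{thm}

The cyclic group is also known to maximize the number of directed edges \cite{AAI}, the number of bidirectional edges \cite{CP2}, and the clique number \cite{CP3}. Each of these quantities depends only on the list of element orders. Isaacs asked whether there is always a bijection $f:G\to\Z_n$ with $\ord(x)\mid\ord(f(x))$ for all $x$. Ladisch \cite{Lad} proved this for solvable groups, and Amiri \cite{Am} has published a proof for all groups; see \cite{CD} for consequences. Subgraph counts, however, are not determined by element orders. For example, $\Z_4\times\Z_4$ and $\Z_2\times Q_8$ have the same list of orders but different numbers of paths of length two in their power graphs.

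Our main theorem compares subgraph counts for all groups. Here $\phi$ is Euler's function.

\begin{thm}\label{thm:main}
Let $G$ be a noncyclic group of order $n$. Let $H$ be a graph with at most $n$ vertices and with $\nu(H)\le 2^{-16}\phi(n)^2/n$. Then $\sub(H,\Z_n)>0$ and
\[
\sub(H,G)\le\Big(1-\frac{\phi(n)}{16n}\Big)^{\nu(H)}\sub(H,\Z_n).
\]
\end{thm}

Thus the cyclic group is the unique maximizer once $H$ has an edge. The theorem covers every graph with at most $cn/(\log\log n)^2$ vertices, for an absolute constant $c>0$. The range of $\nu(H)$ is optimal for uniqueness up to a factor $O(\log\log n)$, because no group of order $n$ has a clique of more than $3\phi(n)$ vertices in its power graph (Remark \ref{rem:sharp}).

For homomorphisms no restriction is needed. The case $H=K_2$ of the next result gives Theorem \ref{thm:CP}.

\begin{thm}\label{thm:hom}
Let $G$ be a noncyclic group of order $n$. For every graph $H$,
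\[
\hom(H,G)\le\Big(1-\frac{\phi(n)}{8n}\Big)^{\nu(H)}\hom(H,\Z_n).
\]
\end{thm}

\begin{cor}\label{cor:spec}
Let $\lambda(G)$ and $\omega(G)$ be the spectral radius and the clique number of $\pg(G)$. If $G$ is noncyclic of order $n$ and $\gamma=(1-\phi(n)/(8n))^{1/2}$, then
\[
\lambda(G)+1\le\gamma\,(\lambda(\Z_n)+1)\qquad\text{and}\qquad\omega(G)\le\gamma\,\omega(\Z_n).
\]
\end{cor}

Bounds for $\lambda(G)$ in particular families of groups appear in \cite{MMA}.

The inequality $\sub(H,G)\le\sub(H,\Z_n)$ holds for all $H$ if and only if $\pg(G)$ is isomorphic to a spanning subgraph of $\pg(\Z_n)$. We do not decide whether this is true for every group. We prove it for large simple groups.

\begin{thm}\label{thm:simple}
For all but finitely many simple groups $G$, the graph $\pg(G)$ is isomorphic to a spanning subgraph of $\pg(\Z_{|G|})$.
\end{thm}

The proof of Theorem \ref{thm:simple} uses the classification of finite simple groups. Our proofs do not use \cite{Am}; see Remark \ref{rem:Amiri}.

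\section{Subgraphs of power graphs}

\begin{nta}
Throughout, $G$ is a group of order $n$, and $\rho=\phi(n)/n$. We write $\Z_n$ multiplicatively. Put $\psi(G)=\sum_{x\in G}\ord(x)$, and let $\deg(x)$ be the degree of $x$ in $\pg(G)$. Let $\emb(H,G)$ be the number of injective members of $\Hom(H,G)$, so that $\emb(H,G)=|\mathrm{Aut}(H)|\sub(H,G)$. For $J\subseteq V(H)$, let $\Gamma(J)$ be the set of vertices with a neighbor in $J$, and let $H[J]$ be the induced subgraph. The $p$-part of an integer $d$ is $d_p$, and similarly for sets of primes.
\end{nta}

Two elements of $\Z_n$ are comparable exactly when the order of one divides that of the other. In particular, a generator is comparable with every element.

\begin{lem}\label{lem:pairs}
We have $\hom(K_2,G)\le2\psi(G)$ and $\psi(\Z_n)<2n\phi(n)$.
\end{lem}

\begin{proof}
There are $\psi(G)$ pairs $(x,y)$ with $y\in\langle x\rangle$, which gives the first inequality. If $n=\prod p^{a}$, then $\psi(\Z_n)=\prod(p^{2a+1}+1)/(p+1)$ by \cite[Lemma 2.5]{CP1}. Hence
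\[
\frac{\psi(\Z_n)}{n\phi(n)}=\prod_{p\mid n}\frac{p^2+p^{1-2a}}{p^2-1}
\le\prod_p\Big(1+\frac1{p(p-1)}\Big)=\frac{\zeta(2)\zeta(3)}{\zeta(6)}<2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:collide}
If $H$ has $k\le\phi(n)$ vertices, then
\[
\emb(H,\Z_n)\ge(1-k/\phi(n))^k\hom(H,\Z_n).
\]
\end{lem}

\begin{proof}
Number the vertices, and choose $(z_1,\dots,z_k)\in\Hom(H,\Z_n)$ uniformly at random. Given all the other values, $z_i$ is uniform on a set containing every generator. So, given that $z_1,\dots,z_{i-1}$ are distinct, $z_i$ differs from all of them with probability at least $1-k/\phi(n)$.
\end{proof}

The next lemma is a form of the expansion lemma used in kernelization \cite[Chapter 2]{Cyg}.

\begin{lem}\label{lem:crown}
Let $H$ be a graph and $t$ a positive integer. There is a partition of $V(H)$ into possibly empty sets $R$, $C$, $I$ such that the following hold.
\begin{enumerate}
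\item $I$ is independent and $\Gamma(I)=C$.
\item Each $c\in C$ has a set $I_c\subseteq I$ of $t$ neighbors, and these sets are pairwise disjoint.
\item $|J|\le t\,|\Gamma(J)\cap R|$ for every independent set $J\subseteq R$.
\item $\nu(H)=\nu(H[R])+|C|$ and $|R|\le2(t+1)\,\nu(H[R])$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an independent set $I$ maximizing $|I|-t|\Gamma(I)|$. Put $C=\Gamma(I)$, and let $R$ be the set of remaining vertices. For $C'\subseteq C$, the neighbors of $I\setminus\Gamma(C')$ lie in $C\setminus C'$, so maximality gives $|\Gamma(C')\cap I|\ge t|C'|$. Hall's theorem now gives (2). Comparing $I$ with $I\cup J$ gives (3).

Every edge outside $H[R]$ meets $C$, and $C$ can be matched into $I$. This proves the equality in (4). Finally, the vertices of $R$ missed by a maximum matching of $H[R]$ form an independent set with at most $2\nu(H[R])$ neighbors in $R$. By (3) there are at most $2t\,\nu(H[R])$ of them.
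\end{proof}

\section{Order-dividing bijections}

\begin{defn}
A bijection $f:G\to\Z_n$ is \emph{order-dividing} if $\ord(x)\mid\ord(f(x))$ for all $x\in G$.
\end{defn}

The solvable case of the following lemma is due to Ladisch \cite{Lad}.

\begin{lem}\label{lem:bij}
Suppose that every chief factor of $G$ is abelian or isomorphic to $A_5$ or $\PSL_2(7)$. Then $G$ has an order-dividing bijection.
\end{lem}

\begin{proof}
We use induction on $n$. Let $N$ be a minimal normal subgroup, of order $m$, and regard $\Z_m$ as a subgroup of $\Z_n$. Let $\bar f:G/N\to\Z_n/\Z_m$ be order-dividing. Fix a coset $X$ of $N$, and let $\sigma$ be the set of primes dividing $d=\ord(\bar f(X))$. Write $\bar f(X)=z\Z_m$ with $z$ a $\sigma$-element.

Every $x\in X$ has order dividing $dm$, and every element of $z\Z_m$ has order divisible by $(dm)_\sigma$. So it suffices to find a bijection $\beta:X\to\Z_m$ with $\ord(x)_{\sigma'}\mid\ord(\beta(x))$, and to put $f(x)=z\beta(x)$. Note that the $\sigma'$-part of each $x\in X$ lies in $N$.

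Suppose that $N$ is an elementary abelian $p$-group. Then $\ord(x)_{\sigma'}$ divides $p$, and $X$ contains a $\sigma$-element. Any bijection sending this element to $1$ will do.

Suppose that $N$ is $A_5$ or $\PSL_2(7)$. Then $\ord(x)_{\sigma'}$ divides the order of the automorphism of $N$ induced by $x$. As $x$ runs through $X$, this automorphism runs through a coset of $\mathrm{Inn}(N)$ in $S_5$ or $\mathrm{PGL}_2(7)$. If it is the outer coset, then $2\in\sigma$. One third of that coset has order $6$, and the rest consists of $2$-elements. Two thirds of the elements of $\Z_m$ have order divisible by $3$, so $\beta$ exists.

For the inner coset we need an order-dividing bijection for $N$ itself. Send $1$ to $1$ and use the following table.
\[
\begin{array}{c|c|c|l}
N&\text{order}&\text{number of elements}&\text{orders of the images}\\\hline
A_5&2&15&2,\ 4,\ 12,\ 20\\
&3&20&3,\ 6,\ 60\\
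&5&24&5,\ 10,\ 15,\ 30\\\hline
\PSL_2(7)&2&21&2,\ 24,\ 42\\
&3&56&3,\ 6,\ 12,\ 168\\
&4&42&4,\ 8,\ 28,\ 56\\
&7&48&7,\ 14,\ 21,\ 84
\end{array}
\]
In each row the values of $\phi$ on the last column add up to the third entry.
\end{proof}

\begin{rem}\label{rem:Amiri}
The theorem of \cite{Am} would remove the hypothesis of Lemma \ref{lem:bij}. We avoid it because one intermediate statement in its arXiv version does not hold as written. For $\mathrm{SL}_2(3)$, that statement matches the nine elements of order $2$ or $6$, with divisibility of orders, to three cosets of $\Z_3$ in $\Z_{24}$. Eight of these elements have order $6$, but the cosets contain only six elements of order divisible by $3$. This is not a counterexample to the theorem itself.
\end{rem}

An order-dividing bijection need not preserve adjacency. We apply it to only a few vertices of $H$, and record the other values relative to these.

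\begin{lem}\label{lem:inject}
Suppose that $G$ has an order-dividing bijection $f$. Then $\hom(H,G)\le\hom(H,\Z_n)$ for every graph $H$. If $G$ is not cyclic, then
\[
\hom(H,G)\le(1-\rho/8)^{\nu(H)}\hom(H,\Z_n).
\]
\end{lem}

\begin{proof}
Fix a linear order on $V(H)$. For each cyclic subgroup $Y\le G$, fix an injective homomorphism $\epsilon_Y:Y\to\Z_n$. For each $d\mid n$ and each unit $j$ modulo $d$, fix a unit $\hat\jmath$ modulo $n$ which reduces to $j$, taking $\hat1=1$.

\emph{The map.} Let $x=(x_v)\in\Hom(H,G)$. Call an edge $uv$ \emph{level} if $\langle x_u\rangle=\langle x_v\rangle$. Direct every other edge from the larger subgroup to the smaller. The \emph{blocks} are the components of the spanning subgraph formed by the level edges. A block is a \emph{top block} if no edge is directed into it, and its \emph{root} is then its least vertex. Define $z=\Phi(x)$ as follows.
\begin{itemize}
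\item If $v$ lies in a top block with root $r$, write $x_v=x_r^{\,j}$ with $j$ a unit modulo $\ord(x_r)$, and put $z_v=f(x_r)^{\hat\jmath}$.
\item Otherwise put $z_v=\epsilon_{\langle x_v\rangle}(x_v)$.
\end{itemize}
Then $\ord(z_v)$ is constant on each block and is a multiple of $\ord(x_v)$. If an edge is directed from $u$ to $v$, then $v$ is not in a top block, so $\ord(z_v)=\ord(x_v)$ is a proper divisor of $\ord(z_u)$. Hence $z\in\Hom(H,\Z_n)$, and $z$ has the same level edges, directions, blocks and roots as $x$.

\emph{Injectivity.} We recover $x$ from $z$. In a top block, $x_r=f^{-1}(z_r)$. If $z_v=z_r^{\,i}$, then $x_v=x_r^{\,i}$, because $\ord(x_r)$ divides $\ord(z_r)$. Treat the other blocks in decreasing order of $\ord(z_v)$. Each has an incoming edge from a vertex $u$ for which $x_u$ is already known. The subgroup $Y=\langle x_v\rangle$ belonging to the block is the unique subgroup of $\langle x_u\rangle$ of order $\ord(z_v)$, and then $x_v=\epsilon_Y^{-1}(z_v)$. This proves the first assertion.

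\emph{The saving.} Let $G$ be noncyclic. We claim that
\begin{equation}\label{eq:half}
\phi(\ord(g))\le\phi(n)/2\quad\text{whenever $f(g)$ generates $\Z_n$.}
\end{equation}
Indeed, $d=\ord(g)$ is a proper divisor of $n$, so \eqref{eq:half} can fail only if $n=2d$ with $d$ odd. In that case $\langle g\rangle$ contains all elements of odd order. Thus $f^{-1}(\Z_d)=\langle g\rangle$, and $f(g)$ is not a generator.

Choose $z\in\Hom(H,\Z_n)$ uniformly, and let $W$ be the set of vertices at which $z$ is a generator. Given $W$ and the values outside $W$, the values on $W$ are independent uniform generators. If $z$ lies in the image of $\Phi$, then each component of $H[W]$ is a top block, since $G$ has no element of order $n$. By \eqref{eq:half}, the value at the root leaves at most $\phi(n)/2$ possibilities for each other vertex of the component.

Fix a maximum matching $e_1,\dots,e_\nu$ of $H$. Let $\xi_i$ be $1$ if $e_i\subseteq W$, and $0$ otherwise. At least $\sum\xi_i$ vertices of $W$ are not least in their component of $H[W]$. Therefore
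\[
\frac{\hom(H,G)}{\hom(H,\Z_n)}\le\mathbb E\prod_{i=1}^\nu2^{-\xi_i}.
\]
Given the values outside $e_i$, the pair of values on $e_i$ is uniform on a set of comparable pairs which contains all $\phi(n)^2$ pairs of generators. By Lemma \ref{lem:pairs} this set has fewer than $4n\phi(n)$ members. So $\xi_i=1$ with conditional probability at least $\rho/4$, and the conditional expectation of $2^{-\xi_i}$ is at most $1-\rho/8$. Apply this for each $i$ in turn.
\end{proof}

\section{Some group theory}

To treat the groups not covered by Lemma \ref{lem:bij}, we need two known results.

\begin{thm}[Lucchini; see {\cite[Theorem 2.20]{Is}}]\label{thm:Luc}
Let $A$ be a cyclic proper subgroup of a group $L$, and let $Z$ be its core. Then $|A:Z|<|L:A|$.
\end{thm}

\begin{thm}[Baniasad Azad and Khosravi \cite{BK}]\label{thm:BK}
If $G$ is not solvable, then $\psi(G)\le\frac{211}{1617}\psi(\Z_n)$.
\end{thm}

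\begin{lem}\label{lem:perfect}
Let $L$ be a perfect group of order $m>1$. Let $\iota$ be the least index of a cyclic subgroup of $L$, and put $r=m/\phi(m)$. If $\iota<\frac{16}{7}r^2$, then $L$ has exactly one nonabelian composition factor, and it is $A_5$ or $\PSL_2(7)$.
\end{lem}

\begin{proof}
Let $A$ be a cyclic subgroup of index $\iota$, let $Z$ be its core, and put $q=|L:Z|$. Since $L$ is perfect and $\mathrm{Aut}(Z)$ is abelian, $Z$ is central. A central Sylow subgroup is a direct factor, so every prime divisor of $m$ divides $q$. Hence $r=q/\phi(q)$. Theorem \ref{thm:Luc} gives
\[
q<\iota^2<(16/7)^2r^4<6r^4.
\]

The number $q$ is not squarefree, because $L/Z$ is not solvable. If $q$ has five distinct prime factors, then $q\ge2\cdot2310$ and $r\le77/16$, so $q>8r^4$. Each further prime multiplies this lower bound for $q$ by at least $13$, and this upper bound for $r^4$ by at most $(13/12)^4$. Thus $q$ has at most four distinct prime factors. It follows that $r\le35/8$, $\iota\le43$ and $q<1849$.

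Let $S$ be a simple quotient of $L/Z$. The nonabelian simple groups of order less than $1849$ are $A_5$, $\PSL_2(7)$, $A_6$, $\PSL_2(8)$, $\PSL_2(11)$ and $\PSL_2(13)$. In these groups the least index of a cyclic subgroup is $12$, $24$, $72$, $56$, $60$ and $84$, respectively. The image of $A$ has index at most $43$, so $S$ is one of the first two. The kernel of $L/Z\to S$ has order less than $60$ and is therefore solvable.
\end{proof}

\section{Counting homomorphisms}

The next proof bounds a count by passing to a spanning union of edges and cycles, a device which goes back to Alon \cite{Alon}.

\begin{lem}\label{lem:lifts}
Let $L$ be a normal subgroup of $G$ of order $m$, with $G/L$ solvable. Let $\iota$ be the least index of a cyclic subgroup of $L$. Suppose that $H$ has $k$ vertices and that $|\Gamma(J)|\ge|J|$ for every independent set $J$. Then
\[
\hom(H,G)\le\Big(\frac{2m^2}{\iota\,\phi(m)^2}\Big)^{k/2}\hom(H,\Z_n).
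\]
\end{lem}

\begin{proof}
Let $U\subseteq V(H)$, and let $J$ be the set of isolated vertices of $H[U]$. Then $\Gamma(U)$ contains the disjoint sets $U\setminus J$ and $\Gamma(J)$, so $|\Gamma(U)|\ge|U|$. By Hall's theorem there is a permutation $\tau$ of $V(H)$ which sends each vertex to a neighbor.

For cosets $X$ and $Y$ of $L$, let $M_{XY}$ be the $0$--$1$ matrix recording the comparable pairs in $X\times Y$. For $x\in X$, the set $\langle x\rangle\cap Y$ is empty or a coset of the cyclic group $\langle x\rangle\cap L$. It therefore has at most $m/\iota$ elements. By symmetry, the Frobenius norm of $M_{XY}$ is at most $(2m^2/\iota)^{1/2}$.

Fix $(X_v)\in\Hom(H,G/L)$, and count its lifts to $\Hom(H,G)$ using only the edges $v\tau(v)$. A cycle $(v_1,\dots,v_j)$ of $\tau$ has length $j\ge2$ and contributes
\[
\operatorname{tr}\big(M_{X_{v_1}X_{v_2}}\cdots M_{X_{v_j}X_{v_1}}\big).
\]
This is at most the product of the $j$ Frobenius norms. Together with Lemmas \ref{lem:bij} and \ref{lem:inject} for $G/L$, we obtain
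\[
\hom(H,G)\le(2m^2/\iota)^{k/2}\hom(H,G/L)\le(2m^2/\iota)^{k/2}\hom(H,\Z_{n/m}).
\]

An element of order $d$ in $\Z_n/\Z_m$ has $\phi(dm)/\phi(d)\ge\phi(m)$ preimages of order $dm$. Such preimages of comparable elements are comparable. Hence $\hom(H,\Z_n)\ge\phi(m)^k\hom(H,\Z_{n/m})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $L$ be the last term of the derived series of $G$. If $L=1$, or if $L$ satisfies the inequality in Lemma \ref{lem:perfect}, then Lemmas \ref{lem:bij} and \ref{lem:inject} give the result. So assume that $G$ is not solvable and that $2m^2/(\iota\,\phi(m)^2)\le7/8$, where $m=|L|$.

Apply Lemma \ref{lem:crown} with $t=1$. Keeping only the edges of $H[R]$ and the edges from each $c\in C$ to $I_c$, we find
\[
\hom(H,G)\le\hom(H[R],G)\,\hom(K_2,G)^{|C|}\,n^{|I|-|C|}.
\]
In $\Z_n$ we may send $C$ to generators and $I$ anywhere, so
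\[
\hom(H,\Z_n)\ge\hom(H[R],\Z_n)\,\phi(n)^{|C|}\,n^{|I|}.
\]
Lemma \ref{lem:pairs} and Theorem \ref{thm:BK} give $\hom(K_2,G)\le\frac{844}{1617}n\phi(n)<\frac78n\phi(n)$. Lemma \ref{lem:lifts} applies to $H[R]$. Therefore
\[
\frac{\hom(H,G)}{\hom(H,\Z_n)}\le(7/8)^{|R|/2+|C|}\le(7/8)^{\nu(H)}\le(1-\rho/8)^{\nu(H)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
If $H$ is the cycle of length $2j$, then $\hom(H,G)=\sum(\lambda_i+1)^{2j}$, where the $\lambda_i$ are the eigenvalues of $\pg(G)$. If $H=K_{2j}$, then $\omega(G)^{2j}\le\hom(H,G)\le2^n\omega(G)^{2j}$. In both cases $\nu(H)=j$. Take $2j$th roots in Theorem \ref{thm:hom} and let $j\to\infty$.
\end{proof}

\begin{rem}\label{rem:sharp}
The orders occurring in a clique of $\pg(\Z_n)$ form a chain of divisors of $n$. At each step down such a chain, $\phi$ falls by a factor of at least two, except for at most one step from $2d$ to an odd number $d$. Hence $\omega(G)\le\omega(\Z_n)\le3\phi(n)$.
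\end{rem}

\section{Simple groups}

In this section $u=\log\log n$, and asymptotic notation refers to $n\to\infty$. We use the standard estimates $1/\rho=O(u)$ and $\sum_{p\mid n}\log p/(p-1)=O(u)$, and the fact that $n$ has $n^{o(1)}$ divisors.

\begin{lem}\label{lem:pack}
Let $G$ run through a sequence of groups with $n\to\infty$ and with no element of order greater than $\sqrt n$. Suppose that deleting a set $S$ of $o(n/u)$ vertices from $\pg(G)$ leaves components of size at most $n\exp(-2u^4)$. Then for large $n$, $\pg(G)$ is isomorphic to a spanning subgraph of $\pg(\Z_n)$.
\end{lem}

\begin{proof}
For $k\mid n$, let $B_k$ be the set of elements of order $n/k$ in $\Z_n$. Each $B_k$ is a clique, and $B_1$ is joined to all other vertices. It suffices to find disjoint sets $A_k\subseteq G$, for the divisors $k>1$, with $|A_k|=|B_k|$ and no edges between different sets. We then map $A_k$ onto $B_k$ and the remaining $\phi(n)$ elements onto $B_1$.

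Put $k_0=\exp(u^4)$. The mean of $\log(n/\ord(z))$ over $\Z_n$ is at most $\sum_{p\mid n}\log p/(p-1)=O(u)$. Hence $\sum_{k>k_0}|B_k|=O(n/u^3)$.

The maximal cyclic subgroups cover $G$, and in each of them the generators form a proportion at least $\rho$. So they have at least $\phi(n)$ generators in all. For each $k>k_0$, take unused maximal cyclic subgroups until they have at least $|B_k|$ generators, and choose $A_k$ among these generators. This consumes $O(n/u^3)+n^{1/2+o(1)}=o(\phi(n))$ generators, so the supply suffices. The union $U$ of the subgroups used has size $O(n/u^2)$. A generator of a maximal cyclic subgroup has all its neighbors in that subgroup. Thus there are no edges between these sets $A_k$, and none from them to $G\setminus U$.

For each $k$ with $1<k\le k_0$, take unused components of $\pg(G)-(S\cup U)$ until they have at least $|B_k|$ vertices, and choose $A_k$ among these vertices. Each component has at most $n/k_0^2$ vertices. So at most $n-\phi(n)+n/k_0$ vertices are consumed, while $n-o(\phi(n))$ are available.
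\end{proof}

\begin{lem}\label{lem:sep}
Let $\Lambda\ge2$ be an integer, and put $M=(\Lambda!)^{2\Lambda^2}$. Every group $G$ has a subset $S$ with
\[
|S|\le 2n/\Lambda+|\{x\in G: x^M=1\}|
\]
such that each component of $\pg(G)-S$ centralizes an element of prime power order at least $\Lambda$.
\end{lem}

\begin{proof}
For each prime $p>\Lambda$, put $t_p=p$. For each prime $p\le\Lambda$, choose $t_p=p^j$ with $\Lambda^2<j\le2\Lambda^2$ such that at most $n/\Lambda^2$ elements have $\ord(x)_p=t_p$. If no $t_p$ divides $\ord(x)$, then $x^M=1$; put all such $x$ in $S$.

For any other $x$, let $p(x)$ be the largest prime $p$ with $t_p\mid\ord(x)$, and let $Y(x)$ be the subgroup of $\langle x\rangle$ of order $t_{p(x)}$. Add to $S$ each $y$ which lies in some $\langle x\rangle$ with $p(x)>p(y)$. Then $Y$ is constant on each component of $\pg(G)-S$, and the component centralizes this subgroup.

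It remains to count the added elements. Given $y$ and $x$ as above, put $p=p(x)$ and $X=\langle y\rangle Y(x)$. The generators $w$ of the cyclic group $X$ satisfy $p(w)=p$ and $\ord(w)_p=t_p$. The element $y$ is one of the $\phi(|X|)/(p-1)$ nongenerators of $X$ with $\ord(y)_{p'}=|X|_{p'}$. Hence the number of added elements is at most
\[
\sum_p\frac{|\{w: p(w)=p,\ \ord(w)_p=t_p\}|}{p-1}.
\]
The primes $p>\Lambda$ contribute at most $n/\Lambda$, and the others at most $\Lambda\cdot n/\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
We may assume that $G$ is alternating or of Lie type and that $n$ is large. By Theorem \ref{thm:Luc}, all element orders are less than $\sqrt n$. Take $\Lambda=\lceil u^5\rceil$ in Lemma \ref{lem:sep}. By Lemma \ref{lem:pack} it suffices to prove two statements.
\begin{enumerate}
\item[(a)] Every element of prime power order at least $\Lambda$ has at least $\exp(2u^4)$ conjugates.
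\item[(b)] The proportion of $x\in G$ with $x^M=1$ is $o(1/u)$.
\end{enumerate}

\emph{Alternating groups.} Let $G=A_m$, so that $u\sim\log m$. An element of prime power order $j\ge\Lambda$ has a cycle of length $j$. It therefore has at least $(j-1)!/2$ conjugates, which gives (a).

If $x^M=1$, then the length of the cycle of $x$ through the point $1$ has no prime factor greater than $\Lambda$. For a random element of $S_m$, this length is uniform on $\{1,\dots,m\}$. By Rankin's method, the number of admissible lengths is at most
\[
m^{9/10}\prod_{p\le\Lambda}(1-p^{-9/10})^{-1}=m^{9/10}\exp(O(\Lambda^{1/10}))=m^{9/10+o(1)}.
\]
This gives (b).

\emph{Groups of Lie type.} By Mar\'oti's theorem \cite[Theorem 1.1]{Mar}, a simple primitive group of degree $s$ which is neither alternating nor a Mathieu group has order at most $s^{1+\log_2s}$. Thus every proper subgroup of $G$ has index at least $\exp(c\sqrt{\log n})$ for some absolute $c>0$. This gives (a).

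Write $G=\mathbf G^F/Z$, where $\mathbf G$ is simple and simply connected of rank $l$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character lattice. Put $e=M|Z|$. Since $|Z|\le\max(l+1,4)$, we have $\log e=O(u^{15}\log u)$. For (b) it suffices to show that the semisimple part $s$ of a random element of $\mathbf G^F$ satisfies $s^e=1$ with probability $o(1/u)$.

By Steinberg's theorems, the centralizer of $s$ in $\mathbf G$ is connected, and it has as many $F$-fixed unipotent elements as $F$-stable maximal tori \cite[Chapters 3 and 6]{Car}. Consequently the conjugacy class of $s$ is distributed like that of a uniform element of the finite maximal torus $T_w$, where $w$ is uniform in the Weyl group. See \cite{NP} for this method.

The abelian group $T_w$ has order at least $(q-1)^l$ and is generated by $l$ elements. So it has an element of order at least $q-1$, and $s^e=1$ with probability at most $e/(q-1)$. This proves (b) when $q\ge\exp(u^{16})$.

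Otherwise $n\le q^{O(l^2)}$ gives $l\ge(\log n)^{1/3}$, so $G$ is classical. Then $T_w$ is described by a permutation or signed permutation whose underlying permutation is uniform in $S_l$ or $S_{l+1}$. Its order is a product of factors $q^j\pm1$, one for each cycle of length $j$, divided by $q\pm1$ in the linear and unitary cases. With probability at least $1-\Lambda/l$, some cycle has length $j>\Lambda$. By Zsigmondy's theorem, the corresponding factor then has a prime divisor $r>j$ which does not divide $q^2-1$. This prime divides $|T_w|$ but not $e$. Hence $s^e=1$ with probability at most $\Lambda/l+1/\Lambda=o(1/u)$.
\end{proof}

\section{Proof of main theorem}

We need one more estimate. It says that a noncyclic group has fewer vertices of nearly full degree than $\Z_n$ has generators.

\begin{lem}\label{lem:heavy}
Let $G$ be noncyclic, and let $B=\{x\in G:\deg(x)\ge7n/8\}$. Then $|B|\le\frac{128}{169}\phi(n)$.
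\end{lem}

\begin{proof}
Assume that $B$ is nonempty. Comparable elements commute, so $B\subseteq Z(G)$. Two elements $x,x'\in B$ have at least $3n/4$ common neighbors. If $\langle x,x'\rangle$ were noncyclic, all of these would lie in the proper subgroup $\langle x\rangle\cap\langle x'\rangle$, which is impossible. So for each prime $p$, the $p$-parts of the elements of $B$ generate a chain of subgroups. Hence $Z=\langle B\rangle$ is cyclic and central. Put $q=|G:Z|$.

Suppose that $q=2$. Then $G$ is abelian. Choose $x\in B$ such that $\langle x\rangle$ contains the Sylow $2$-subgroup of $Z$. It has a neighbor $y\notin Z$, and necessarily $x\in\langle y\rangle$. Then $\langle y\rangle$ contains the Sylow $2$-subgroup of $G$, and $G$ is cyclic. This contradiction shows that $q\ge3$.

Let $\pi$ be the set of primes dividing $n$ but not $q$. The Hall $\pi$-subgroup $D$ of $Z$ is a central Hall subgroup of $G$. For $x\in Z$, put
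\[
\pi(x)=\{p\in\pi: n_p\mid\ord(x)\},\qquad\theta(x)=\prod_{p\in\pi(x)}(1-1/p).
\]
If $y\notin Z$ is comparable with $x$, then $n_p\mid\ord(y)$ for all $p\in\pi(x)$. As $y$ runs through a coset of $D$, its $\pi$-part runs through $D$. So at most a proportion $\theta(x)$ of $G\setminus Z$ is comparable with $x$. For $x\in B$ this gives $\frac{2n}3(1-\theta(x))\le\frac n8$. Thus $\theta(x)\ge13/16$, and in particular $2\notin\pi(x)$.

Put $w_2=0$, and $w_p=(1-1/p)^2$ for odd $p$. Put $w(x)=\prod_{p\in\pi(x)}w_p$, so that $w(x)\ge(13/16)^2$ on $B$. For uniform $x\in Z$, the events $p\in\pi(x)$ are independent, with probabilities $1-1/p$. Also $1/p+(1-1/p)w_p\le1-1/p$ for every prime $p$. Therefore
\[
\Big(\frac{13}{16}\Big)^2|B|\le\sum_{x\in Z}w(x)\le|Z|\prod_{p\in\pi}\Big(1-\frac1p\Big)=\frac{\phi(n)}{\phi(q)}\le\frac{\phi(n)}2.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:moment}
If $G$ is noncyclic, then $\sum_{x\in G}\deg(x)^{31}\le\frac78\phi(n)\,n^{31}$.
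\end{cor}

\begin{proof}
Theorem \ref{thm:hom} and Lemma \ref{lem:pairs} give $\sum_x\deg(x)<4n\phi(n)$. Hence
\[
\sum_{x\in G}\Big(\frac{\deg(x)}n\Big)^{31}\le|B|+\Big(\frac78\Big)^{30}\cdot4\phi(n)\le(0.76+0.08)\phi(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:crown} with $t=31$. Put $\nu=\nu(H)$ and $\nu'=\nu(H[R])$, so that $\nu=\nu'+|C|$. The set $R\cup C\cup\bigcup_cI_c$ has $m=|R|+32|C|\le64\nu$ vertices. By hypothesis,
\[
\delta:=\frac m{\phi(n)}\le\frac\rho{1024}.
\]
Once these $m$ vertices have been placed injectively, there are exactly
\[
Q=\frac{(n-m)!}{(n-|V(H)|)!}
\]
ways to place the others injectively, if adjacency is ignored.

For $G$, keep only the edges of $H[R]$ and the edges from each $c\in C$ to $I_c$. Theorem \ref{thm:hom} and Corollary \ref{cor:moment} give
\begin{align*}
\emb(H,G)&\le\hom(H[R],G)\Big(\sum_{x\in G}\deg(x)^{31}\Big)^{|C|}Q\\
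&\le(1-\rho/8)^{\nu}\hom(H[R],\Z_n)\big(\phi(n)\,n^{31}\big)^{|C|}Q.
\end{align*}

For $\Z_n$, first embed $H[R]$. Then send $C$ to distinct unused generators, and send $I$ injectively to unused elements. Every edge outside $H[R]$ meets $C$, so the result is an embedding of $H$. Each vertex of $C$ has at least $(1-\delta)\phi(n)$ choices, and each vertex of $\bigcup_cI_c$ has at least $(1-\delta)n$. With Lemma \ref{lem:collide} we obtain
\[
\emb(H,\Z_n)\ge(1-\delta)^m\hom(H[R],\Z_n)\big(\phi(n)\,n^{31}\big)^{|C|}Q>0.
\]

Finally, $(1-\delta)^m\ge(1-64\delta)^\nu\ge(1-\rho/16)^\nu$ and $1-\rho/8\le(1-\rho/16)^2$. Dividing the two estimates gives $\emb(H,G)\le(1-\rho/16)^\nu\emb(H,\Z_n)$, as required.
\end{proof}

Theorem \ref{thm:hom} also has a purely group-theoretic formulation.

\begin{cor}
Let $E$ be a nonempty set of two-element subsets of $\{1,\dots,k\}$. Choose $x_1,\dots,x_k$ independently and uniformly from a group of order $n$. The probability that one of $x_i$, $x_j$ is a power of the other for every $\{i,j\}\in E$ is largest for the cyclic group, and for no other group.
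\end{cor}

\end{document}
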